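# Sharp Bernstein inequalities on thin shells and a local Markov inequality for sums of eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the loss $\lambda^\varepsilon$ from all three of Le Balc'h's local Bernstein estimates for Laplace eigenfunctions, including the strongest one, on thin annuli. The estimates hold for all $0<p\le\infty$ and for Lipschitz metrics, and they follow from a pointwise bound. For solutions of elliptic equations we obtain sharp estimates on $C^{1,\mathrm{Dini}}$ domains and on spheres. Finally, we prove a sharp local Bernstein–Markov inequality for linear combinations of eigenfunctions.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $d\ge2$, and let $-\Delta_gu=\lambda u$ with $\lambda\ge1$. All solutions are real-valued. For $x\in M$ and small $r>0$ put
$$h=r/\sqrt\lambda,\qquad \mathcal A(t)=\{y:\ r<\operatorname{dist}_g(x,y)<r+t\}.$$
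We consider the inequalities
$$\|u\|_{L^p(\mathcal A(2h))}\le C\|u\|_{L^p(\mathcal A(h))},\tag{1.1}$$
$$\|u\|_{L^p(B_g(x,r+h))}+h\|\nabla u\|_{L^p(B_g(x,r))}\le C\|u\|_{L^p(B_g(x,r))}.\tag{1.2}$$

### Previous results

The following is known for smooth metrics.

* Donnelly and Fefferman [DF] proved (1.2) for $p=2$ and conjectured it for $p=\infty$. Their proof also gives (1.1) for $p=2$; see [LB].
* After work of Dong [Do] on surfaces, Decio and Malinnikova [DM] proved the $L^\infty$ gradient bound with the factor $C_\delta\max(\sqrt\lambda/r,\lambda)\log^{2+\delta}\lambda$ in place of $C\sqrt\lambda/r$. On surfaces they obtained $C\max(\sqrt\lambda/r,\sqrt\lambda\log\lambda)$. They also proved sharp $L^p$ inequalities for Euclidean harmonic functions.
* Le Balc'h [LB] proved (1.1) and (1.2) for $1\le p\le\infty$ with $C=C_\varepsilon\lambda^\varepsilon$, and noted that his method allows logarithmic or still smaller losses. He proved analogous results on balls and annuli for elliptic equations with Lipschitz coefficients.
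* According to [LB], Decio, Malinnikova and Nazarov have announced (1.2) without loss for $1\le p\le\infty$. I have not seen their proof, and I claim no priority for that statement.

The announcement, as reported in [LB], does not include the stronger estimate (1.1). Two further problems are left open in [LB, §§3.3–3.4]: estimates on spheres for $p\ne2$, and local estimates for sums of eigenfunctions, even for $p=2$.

### New results

**Theorem 1.** *Let $g$ be Lipschitz. There is $r_0>0$, and for each $q>0$ there is $C=C(M,g,q)$, such that (1.1) and (1.2) hold for all $p\in[q,\infty]$, $x\in M$ and $0<r<r_0$. Moreover, for every $m>0$ and every $y$ with $r+h\le\operatorname{dist}_g(x,y)\le r+2h$,*
$$|u(y)|^q\le \frac{C_{q,m}}{h^{d}}\int_{\mathcal A(h)}\Big(1+\frac{\operatorname{dist}_g(y,z)}{h}\Big)^{-m}|u(z)|^q\,dz.\tag{1.3}$$

A *Dini modulus* is a continuous, increasing, concave function $\omega\ge0$ with $\int_0^1\omega(t)\,dt/t<\infty$. We call a nonempty set $\Omega\subset B_1\subset\mathbb R^d$ a *$C^{1,\mathrm{Dini}}$ domain* if $\Omega=\{\varrho<0\}$, where $\varrho\in C^1(\mathbb R^d)$ equals $1$ outside $B_{3/2}$, and its gradient has a Dini modulus of continuity and does not vanish on $\{\varrho=0\}$. Put $\Omega_t=\{\operatorname{dist}(\cdot,\Omega)<t\}$.

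**Theorem 2.** *Let $A$ be symmetric, uniformly elliptic and Lipschitz in $B_2\subset\mathbb R^d$. Let $u$ be a bounded solution of $\operatorname{div}(A\nabla u)=0$ with $\sup_{B_2}|u|\le e^N\sup_{B_1}|u|$, where $N\ge1$. Let $0<r<r_0(A)$.*

*(a) If $\Omega$ is a $C^{1,\mathrm{Dini}}$ domain and $0<q\le p\le\infty$, then, with $C=C(A,\Omega,q)$,*
$$\|u\|_{L^p(r(\Omega_{2/N}\setminus\Omega))}\le C\|u\|_{L^p(r(\Omega_{1/N}\setminus\Omega))},$$
$$\|u\|_{L^p(r\Omega_{1/N})}+\frac rN\|\nabla u\|_{L^p(r\Omega)}\le C\|u\|_{L^p(r\Omega)}.$$

*(b) If $1\le p\le\infty$, then, with $C=C(A)$,*
$$\|u\|_{L^p(\partial B_{r(1+1/N)})}+\frac rN\|\nabla u\|_{L^p(\partial B_r)}\le C\|u\|_{L^p(\partial B_r)}.$$

**Theorem 3.** *Let $g$ be smooth. There is $r_0>0$, and for each $q>0$ there is $C=C(M,g,q)$, with the following property. Let $Q$ be a linear combination of eigenfunctions with eigenvalues at most $\Lambda$, where $\Lambda\ge1$. Let $B=B_g(x,r)$ with $0<r<r_0$, and let $p\in[q,\infty]$. Then*
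$$\|Q\|_{L^p(B_g(x,(1+t)r))}\le Ce^{C\sqrt{\Lambda t}}\,\|Q\|_{L^p(B)}\qquad(0\le t\le1),\tag{1.4}$$
$$\bigg\|\bigg(\sqrt{\frac{r\,(r-\operatorname{dist}_g(x,\cdot))}{\Lambda}}+\frac r\Lambda\bigg)\nabla Q\bigg\|_{L^p(B)}\le C\|Q\|_{L^p(B)}.\tag{1.5}$$
*In particular, $\|\nabla Q\|_{L^p(B)}\le C\Lambda r^{-1}\|Q\|_{L^p(B)}$.*

**Sharpness.** The spherical harmonics $\operatorname{Re}(x_1+ix_2)^j$ near a pole show that the scale $h$ in Theorem 1 is optimal.

For Theorem 3, take the flat torus $(\mathbb R/2\pi\mathbb Z)^d$, a radius $r\le1/2$, and $Q=T_j(\sin x_1/\sin r)$, where $T_j$ is the Chebyshev polynomial. Then $\Lambda=j^2$ and
$$\sup_{B_r}|Q|=1,\qquad \sup_{B_r}|\nabla Q|\ge\Lambda\cot r,\qquad \sup_{B_{(1+t)r}}|Q|\ge\tfrac12e^{c\sqrt{\Lambda t}}.$$
So the exponent in (1.4) and the factor $\Lambda/r$ are optimal for $p=\infty$. The example also shows that the conjecture in [LB, §3.4], which predicts $\sqrt\Lambda/r$, is false. Theorem 3 is its corrected form.

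**Method.** All three theorems follow from one weighted inequality of Bernstein–Walsh type, Theorem 4 below. As in [DF] and [LB], we use a Carleman estimate that improves near a set on which the function vanishes. Our Carleman weight has a pole of large but fixed order along that set. This lets us insert an arbitrary polynomial weight, which localises the estimate with no loss. For Theorem 3 the set is a flat disc in $M\times\mathbb R$, and the Carleman weight has a square-root singularity at its edge.

## 2. A weighted growth theorem

### Setting

Let $P=\operatorname{div}(AD\,\cdot)+V$ in $B_6\subset\mathbb R^n$, where $D$ is the Euclidean gradient. We assume that $A$ is symmetric, that $A$ and $V$ are real and Lipschitz, and that
$$C_0^{-1}I\le A\le C_0I,\qquad |DA|\le C_0,\qquad |V|+|DV|\le C_0N^2.$$
From now on we write
$$\nabla f=ADf,\qquad\langle\xi,\xi'\rangle=A^{-1}\xi\cdot\xi',\qquad\|\xi\|^2=\langle\xi,\xi\rangle.$$
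Orthogonality refers to this inner product, while $D^2f$ is the Euclidean Hessian. The notation $\approx$ means comparable up to constants. Constants never depend on $N$ or on the solution.

We consider bounded solutions of $Pu=0$ satisfying
$$\sup_{B_6}|u|\le(2/\rho)^{C_0N}\sup_{B(y,\rho)}|u|\qquad(y\in B_2,\ 0<\rho\le1).\tag{G}$$
These hypotheses persist when $N$ is increased.

We use two standard facts.

**(F1) Interior estimates** [GT, Chapters 8–9]. Suppose $Pu=0$ in $B(x,2\rho)$, with $\rho\le1$ and $\rho^2|V|\le C$. Then $u\in H^2_{\rm loc}\cap C^{1,1/2}_{\rm loc}$, and for every $q>0$,
$$\sup_{B(x,\rho)}(|u|+\rho|Du|)+\rho^{3/2}[Du]_{C^{1/2}(B(x,\rho))}\le C_q\Big(\rho^{-n}\int_{B(x,2\rho)}|u|^q\Big)^{1/q}.$$

**(F2) Unique continuation and doubling** [GL], [LM]. Consider an equation $\operatorname{div}(ADu)=0$, with $A$ symmetric, uniformly elliptic and Lipschitz, on a connected open set $\mathcal D$ in $\mathbb R^n$ or in a manifold. A solution that vanishes on a nonempty open set vanishes identically. For each compact $\mathcal E\subset\mathcal D$ there are $C,\rho_0>0$ such that, if $\sup_{\mathcal D}|u|\le e^N\sup_{\mathcal E}|u|$ with $N\ge1$, then
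$$\sup_{B(y,2\rho)}|u|\le e^{CN}\sup_{B(y,\rho)}|u|\qquad(y\in\mathcal E,\ \rho\le\rho_0).$$

### Reduction to this setting

In Theorem 2, iterating (F2) shows that $u(r\,\cdot)$ satisfies (G), uniformly in $r<r_0$.

For $Q=\sum_{\lambda_j\le\Lambda}c_je_j$, with $e_j$ orthonormal eigenfunctions, we use the standard harmonic lift (cf. [JL])
$$U(y,s)=\sum c_j\cosh(\sqrt{\lambda_j}\,s)\,e_j(y).\tag{2.1}$$
By orthogonality and (F1), $\sup_{M\times(-2,2)}|U|\le Ce^{3\sqrt\Lambda}\sup_M|Q|$. Hence the doubling inequality in (F2) holds on $M\times[-1,1]$ with $N=C\sqrt\Lambda$. For a single eigenfunction $u$, it gives the doubling inequality for $u$ on $M$ with $N=C\sqrt\lambda$.

Choose coordinates centred at $x$ with $g(0)=I$ and with bounds uniform in $x$. If $g$ is smooth, take normal coordinates. Dilate by $r$ and put $g_r=g(r\,\cdot)$ and $\gamma=\sqrt{\det g_r}$. Uniformly in $x$ and $r<r_0$, the setting above, including (G), then holds in two cases:

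* for $u$, with $n=d$, $A=\gamma g_r^{-1}$, $V=r^2\lambda\gamma$ and any $N\ge\sqrt\lambda$;
* for $U$, with $n=d+1$, $A=\gamma\operatorname{diag}(g_r^{-1},1)$, $V=0$ and any $N\ge\sqrt\Lambda$.

### Gauges and weights

Let $K\subset B_2$ be compact and nonempty, and put $\ell=\operatorname{dist}(\cdot,K)$. A *gauge* for $K$ is a continuous function $\phi:\mathbb R^n\to[0,a]$, where $0<a\le1$, with $\{\phi=0\}=K$ and $\{\phi<a\}\subset B_2$. On $\{0<\phi<a\}$ it must be $C^3$ and satisfy two conditions.

**(H1)** We have $C_0^{-1}\ell\le\phi\le C_0\ell^{1/2}$, $\ |D\phi|\ge C_0^{-1}\phi/\ell$, and $|D^j\phi|\le C_0\phi/\ell^j$ for $j=1,2,3$.

**(H2)** There is a continuous, nonincreasing, integrable function $k\ge0$ on $(0,a)$ such that
$$D^2\phi(\nu,\nu)+\theta D^2\phi(\xi,\xi)\le k(\phi)\|\nabla\phi\|^2,\qquad \nu=-\nabla\phi/\|\nabla\phi\|,$$
for all $\xi\perp\nu$ with $\|\xi\|=1$ and all $\theta\in[\frac12,\frac32]$. If $V\equiv0$, we require this only for $\theta=1$.

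By (H1), for small $c$ the function $\phi$ varies by a factor $1+O(c)$ on $B(y,c\ell(y))$. Also, $\ell$ is bounded below on each set $\{\phi\ge t\}$ with $t>0$.

A positive function $w$ on $\mathbb R^n\setminus K$ is *$m$-admissible* if
$$w(x)\le w(y)\Big(1+\frac{|x-y|}{\min(\ell(x),\ell(y))}\Big)^m\quad\text{for all }x,y\notin K.$$
Every $L$-Lipschitz function that is at least $\ell$ is $\max(L,1)$-admissible. Products and real powers of admissible weights are admissible, with controlled exponent.

An admissible weight is comparable to a constant on each ball $B(y,\ell(y)/2)$ and on each set $B_6\cap\{\ell\ge c\}$. By a Whitney partition of unity, it is comparable to a smooth function $\widetilde w$ with $|D^j\widetilde w|\le C\widetilde w/\ell^j$ for $j=1,2$, where the constants depend only on $n$ and $m$.

**Theorem 4.** *Let $\phi$ be a gauge. There is $N_0=N_0(n,C_0,a,k)$, and for each $m$ there is $C=C(n,C_0,a,k,m)$, such that the following holds. Suppose $N\ge N_0$, $Pu=0$, (G) holds, and $w$ is $m$-admissible. Then*
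$$w(x)|u(x)|\le e^{CN\phi(x)}\sup_{1/N\le\phi\le2/N}w|u|\qquad\text{for all }x\in B_5\text{ with }\phi(x)\ge2/N.$$

## 3. Proof of Theorem 4

Put
$$k_1(t)=t^{-1/2}+\frac4t\int_{t/2}^tk,\qquad F(t)=\int_0^t\exp\Big(-\int_0^sk_1\Big)ds.$$
The function $k_1$ is $C^1$ and integrable, and $k_1\ge t^{-1/2}+2k$. Since $tk(t)\le\int_0^tk$, we have $tk_1+t^2|k_1'|\le C$, and $tk(t)\to0$ as $t\to0$. Also $c\le F'\le1$.

**Proposition 5.** *There are $a_1\in(0,a)$ and $C_1$, and for each $m$ there are $\mu$ and $C$, such that*
$$\int W^2\phi^{-2\mu}e^{-2\alpha F(\phi)}f^2\le C\int W^2\phi^{-2\mu}e^{-2\alpha F(\phi)}\ell^4|Pf|^2\tag{3.1}$$
*for all $m$-admissible $W$, all $\alpha\ge C_1N$, and all $f\in H^2$ with compact support in $\{0<\phi<a_1\}$.*

*Proof.* In Steps 1 and 2, constants do not depend on $\alpha$, on $\mu\ge1$ or on $a_1$. Take $a_1$ so small that $tk(t)\le\frac12$ on $(0,a_1)$.

**Step 1: the phase.** Define
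$$G(t)=\alpha F(t)+\mu\log t,\qquad\psi=-G(\phi),\qquad\tau=\|\nabla\psi\|,\qquad\kappa=\tfrac12|G''(\phi)|\,\|\nabla\phi\|^2.$$
Then $\nabla\psi=\tau\nu$. From $G'=\alpha F'+\mu/t$ and $-G''=\alpha k_1F'+\mu/t^2$ we get
$$t|G''|+t^2|G'''|\le CG',\qquad |G''|\ge\max\big(2kG',\ t^{-1/2}G',\ \mu t^{-2}\big).$$
By (H1), $\tau\approx G'(\phi)\phi/\ell$ and $\|\nabla\phi\|\ge c$. Therefore
$$\tau\ge c(\alpha+\mu/\ell),\qquad \kappa\ge c\big(\mu\ell^{-2}+a_1^{-1/2}\tau\big),\tag{3.2}$$
$$|D^2\psi|+\kappa\le C\tau/\ell,\qquad |D^3\psi|+|D\kappa|\le C\tau/\ell^2.\tag{3.3}$$

Choose $C_1$ so that $|V|+|DV|\le\tau^2/2$. Put
$$\theta=1+V/\tau^2\in[\tfrac12,\tfrac32],\qquad\beta=\theta^{-1}\big(2D^2\psi(\nu,\nu)-\kappa\big).$$
For $\xi\perp\nu$ with $\|\xi\|=1$, condition (H2) gives
$$D^2\psi(\nu,\nu)+\theta D^2\psi(\xi,\xi)\ge(|G''|-kG')\|\nabla\phi\|^2\ge\kappa.$$
Hence
$$2D^2\psi(\nu,\nu)-\theta\beta=\kappa,\qquad 2D^2\psi(\xi,\xi)+\beta\ge\kappa/\theta\ge\kappa/2.\tag{3.4}$$

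Put $X=\nabla\psi$ and $b=\operatorname{tr}(AD^2\psi)+\beta$. The function $b$ is locally Lipschitz. Since $\ell\le4$ and $|D\nu|+|D\theta|\le C/\ell$, (3.3) gives
$$|b|+|\beta|\le C\tau/\ell,\qquad |Db|\le C\tau/\ell^2,\qquad b-\operatorname{div}X=\beta+O(\tau).\tag{3.5}$$

**Step 2: integration by parts.** Let $v\in C_c^\infty(\{0<\phi<a_1\})$. Write $\nabla v=v_\nu\nu+T$ with $T\perp\nu$, and put $E=\|\nabla v\|^2+\tau^2v^2$. Then
$$P_\psi v:=e^\psi P(e^{-\psi}v)=S-R+(b-\operatorname{div}X)v,$$
where
$$S=\operatorname{div}\nabla v+\theta\tau^2v,\qquad R=2X\cdot Dv+bv=2\tau v_\nu+bv.$$
We have $\frac12R^2-SR\le\frac12(S-R)^2$ and $\frac12R^2\ge\tau^2v_\nu^2-\frac12b^2v^2$. With (3.5), this gives
$$\tau^2v_\nu^2-SR\le|P_\psi v|^2+C\ell^{-2}E.\tag{3.6}$$

Integration by parts gives three identities:
$$-2\int(\operatorname{div}\nabla v)\,X\cdot Dv=\int\Big[2D^2\psi(\nabla v,\nabla v)-(\operatorname{div}X)\|\nabla v\|^2+O(\tau E)\Big],$$
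$$-2\int\theta\tau^2v\,X\cdot Dv=\int\Big[\big(\theta\operatorname{div}X+2D^2\psi(\nu,\nu)\big)\tau^2v^2+O(\tau E)\Big],$$
$$-\int bvS=\int\Big[b\big(\|\nabla v\|^2-\theta\tau^2v^2\big)+O(\ell^{-2}E)\Big].$$
In the first two, the errors are the terms containing $DA$ or $DV$. The second uses $X\cdot D(\tau^2+V)=2D^2\psi(X,X)+O(\tau^3)$. In the third, the error is $v\,Db\cdot\nabla v$.

Adding the identities and using (3.5), we obtain
$$-\int SR=\int\Big[2D^2\psi(\nabla v,\nabla v)+\beta\|\nabla v\|^2+\big(2D^2\psi(\nu,\nu)-\theta\beta\big)\tau^2v^2+O\big((\tau+\ell^{-2})E\big)\Big].$$
Replacing $\nabla v$ by $T$ in the first two terms changes them by at most
$$C\tau\ell^{-1}|v_\nu|\,\|\nabla v\|\le\tfrac12\tau^2v_\nu^2+C\ell^{-2}E.$$
So (3.4) and (3.6) give
$$\tfrac12\int\big(\tau^2v_\nu^2+\kappa\|T\|^2+\kappa\tau^2v^2\big)\le\int|P_\psi v|^2+C\int(\tau+\ell^{-2})E.$$

By (3.2) and (3.3), we can fix $a_1$ small and $\mu_0$ large so that, for all $\mu\ge\mu_0$,
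$$\tau\ge1/\ell,\qquad\kappa\le\tau^2,\qquad C(\tau+\ell^{-2})\le\kappa/4.$$
Then $\int\kappa E\le4\int|P_\psi v|^2$. By density we may take $v=e^\psi f$. This gives
$$\mu\int e^{2\psi}\big(\ell^{-2}|Df|^2+\ell^{-4}f^2\big)\le C\int e^{2\psi}|Pf|^2,\tag{3.7}$$
with $C$ independent of $\mu\ge\mu_0$.

**Step 3: inserting the weight.** Let $\widetilde W$ be the smooth version of the admissible weight $\ell^2W$. Then
$$|P(\widetilde Wf)|\le\widetilde W|Pf|+C_m\big(\ell^{-1}|D(\widetilde Wf)|+\ell^{-2}|\widetilde Wf|\big).$$
Apply (3.7) to $\widetilde Wf$. If $\mu$ is large in terms of $m$, the last two terms are absorbed by the left side. This proves (3.1). ∎

*Proof of Theorem 4.* Take $N_0=16/a_1$, and let $\mathfrak m$ be the supremum in the statement. By continuity and (H1), there is a ball $B_*$ of radius $c$ whose double lies in $\{a_1/8<\phi<a_1/4\}$.

If $\phi(x)>a_1/4$, then (G) and admissibility give $w(x)|u(x)|\le e^{CN}\sup_{B_*}w|u|$. It therefore suffices to treat points with $2/N\le\phi(x)\le a_1/4$.

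For such a point $x$, put
$$W(y)^2=w(y)^2\,\frac{\ell(x)}{(\ell(x)+|x-y|)^{n+1}}.$$
Since $\ell(x)+|x-y|\ge\ell(y)$, the weight $W$ is admissible with exponent depending only on $m$ and $n$. Also $\int W^2w^{-2}\,dy\le C$. Take $\mu$ from Proposition 5 for this weight, and put $Z=(N\phi)^{-\mu}e^{-\alpha F(\phi)}$.

Choose a smooth cutoff $\chi$ supported in $[\frac5{4N},\frac{3a_1}4]$ and equal to $1$ on $[\frac7{4N},\frac{a_1}2]$, with $|\chi^{(j)}(t)|\le Ct^{-j}$ for $j\le2$. Put $f=\chi(\phi)u$. By (3.1),
$$I:=\int W^2Z^2f^2\le C\int W^2Z^2\ell^4|Pf|^2.$$
The function $Pf$ is supported in the two transition regions of $\chi(\phi)$. There (H1) gives $\ell^2|Pf|\le C(|u|+\ell|Du|)$.

*Inner region.* Here $Z\le1$ and $\ell\le C/N$. The balls $B(y,c\ell(y))$ centred in this region lie in $\{1/N\le\phi\le2/N\}$. So (F1) gives $w\ell^2|Pf|\le C\mathfrak m$, and the region contributes at most $C\mathfrak m^2$.

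*Outer region.* Here $|Pf|\le CN\sup_{B_6}|u|$. The values of $W$ are comparable to its values on $2B_*$, and $Z\le e^{-c\alpha}\inf_{2B_*}Z$. By (G), and by (F1) on a ball of radius $c/N$,
$$\sup_{B_6}|u|^2\le e^{CN}\int_{2B_*}u^2.$$
So this region contributes at most $e^{CN-2c\alpha}I$. We fix $\alpha=C_2N$, with $C_2\ge C_1$ so large that this is at most $I/2$.

It follows that $I\le C\mathfrak m^2$. Now put $\rho=c\ell(x)/(N\phi(x))$, so that $\rho\le C/N$. On $B(x,2\rho)$ we have
$$f=u,\qquad W^2\ge cw(x)^2\ell(x)^{-n},\qquad Z\ge e^{-CN\phi(x)}.$$
By (F1),
$$w(x)^2u(x)^2\le C(N\phi(x))^ne^{CN\phi(x)}I.$$
Since $N\phi(x)\ge2$, the theorem follows. ∎

## 4. Thin shells: proofs of Theorems 1 and 2

Call an $L$-Lipschitz function $\varrho:\mathbb R^n\to\mathbb R$, with $L\ge1$, *regular* if there are $\delta\in(0,1)$ and a Dini modulus $\omega$ with the following properties. First, $\{\varrho\le\delta\}\subset B_2$ and $\{\varrho\le-\delta\}\neq\emptyset$. Second, whenever $|\varrho(x)|<\delta$:

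* **(D1)** for each $0<\varepsilon\le\delta$, some concave function on $B(x,\varepsilon)$ differs from $\varrho$ by at most $\varepsilon\omega(\varepsilon)$;
* **(D2)** for some unit vector $e$, we have $\partial_e\varrho\ge\delta$ a.e. in $B(x,\delta)$.

The function $|x|-1$ is regular, and so is the defining function of a $C^{1,\mathrm{Dini}}$ domain.

**Proposition 6.** *Let $\varrho$ be regular, $|s|\le\delta/2$ and $q,m>0$. Suppose $Pu=0$, (G) holds, and $N\ge N_0(n,C_0,L,\delta,\omega)$. If $x\in B_5$ and $\varrho(x)\ge s+1/N$, then*
$$|u(x)|^q\le Ce^{CN(\varrho(x)-s)}N^n\int_{\{s<\varrho<s+1/N\}}(1+N|x-y|)^{-m}|u(y)|^q\,dy,\tag{4.1}$$
*where $C=C(n,C_0,L,\delta,\omega,q,m)$.*

*Proof.* Replacing $\varrho$ by $\varrho-s$ and $\delta$ by $\delta/2$, we may assume $s=0$. Let $K=\{\varrho\le0\}$. Moving in the direction $-e$ from (D2) shows that $\ell\approx\varrho$ on $\{0<\varrho<\delta^2\}$.

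We build a gauge using Lieberman's regularised distance [Li]. Let $\eta\ge0$ be a mollifier supported in $B_1$, and put
$$\mathcal R(x,t)=\int\varrho\Big(x+\frac{tz}{2L}\Big)\eta(z)\,dz.$$
This function is $\frac12$-Lipschitz in $t$. For $t>0$ it is smooth, with $|D^j_{x,t}\mathcal R|\le Ct^{1-j}$ for $j=1,2,3$.

If $\varrho(x)>0$, the equation $t=\mathcal R(x,t)$ has a unique solution $t=\phi_0(x)$, and $\varrho/2\le\phi_0\le2\varrho$. By the implicit function theorem, $\phi_0$ is smooth, with
$$D\phi_0=\frac{D_x\mathcal R}{1-\partial_t\mathcal R},\qquad |D^j\phi_0|\le C\phi_0^{1-j}\quad(j=1,2,3).$$
For a small $a>0$, put $\phi=\min(\phi_0,a)$ off $K$ and $\phi=0$ on $K$. On $\{0<\phi<a\}$, (D2) gives $e\cdot D_x\mathcal R\ge\delta$. Hence (H1) holds.

To check (H2), fix $x$ in this set and put $\varepsilon=\phi(x)$. On $B(x,\varepsilon)$ write $\varrho=\varrho_1+\varrho_2$, with $\varrho_1$ concave and $|\varrho_2|\le\varepsilon\omega(\varepsilon)$. Near $(x,\varepsilon)$, the contribution of $\varrho_1$ to $\mathcal R$ is jointly concave in $(x,t)$. The contribution of $\varrho_2$ has Hessian $O(\omega(\varepsilon)/\varepsilon)$.

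Differentiate $\phi=\mathcal R(x,\phi)$ twice in a direction $\xi$, and put $\hat\xi=(\xi,\partial_\xi\phi)$. This gives
$$(1-\partial_t\mathcal R)\,D^2\phi(\xi,\xi)=D^2_{x,t}\mathcal R(\hat\xi,\hat\xi)\le C\frac{\omega(\phi)}{\phi}|\xi|^2.$$
So (H2) holds with $k(t)=C\omega(t)/t$.

Now let $x$ be as in the statement. Apply Theorem 4 with $8N$ in place of $N$, and with the admissible weight
$$w(y)=\Big(\frac{\ell(y)}{\ell(y)+|x-y|}\Big)^{m/q}.$$
We have $w(x)=1$ and $\frac1{4N}\le\phi(x)\le2\varrho(x)$. The supremum in Theorem 4 is taken over a subset of $\{\frac1{16N}\le\varrho\le\frac1{2N}\}$, where $w(y)^q\approx(1+N|x-y|)^{-m}$. Applying (F1) on balls of radius $c/N$ centred in that set gives (4.1). ∎

Take $m=n+1$ in (4.1) and apply Young's inequality in $L^{p/q}$. For $q\le p\le\infty$ and $t>0$ we get
$$\|u\|_{L^p(B_5\cap\{s<\varrho<s+t\})}\le Ce^{CNt}\|u\|_{L^p(\{s<\varrho<s+1/N\})}.\tag{4.2}$$
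By (F1), $|Du(x)|^q\le CN^{q+n}\int_{B(x,1/N)}|u|^q$. Young's inequality and (4.2) with $s=-1/N$ therefore give
$$e^{-CNt}\|u\|_{L^p(B_5\cap\{\varrho<t\})}+N^{-1}\|Du\|_{L^p(\{\varrho<0\})}\le C\|u\|_{L^p(\{\varrho<0\})}.\tag{4.3}$$

### Proof of Theorem 1

In the dilated coordinates, let $d_r$ be the distance $r^{-1}\operatorname{dist}_g$. For small $r$ we have $d_r(y,z)=(1+O(r))|y-z|$ on $B_{10}$. Put $\varrho=\min(d_r(0,\cdot)-1,6)$ on $B_{10}$, and $\varrho=6$ elsewhere.

It suffices to show that $\varrho$ is regular, uniformly in $x$ and $r<r_0$. Indeed, with $N=N_0\sqrt\lambda$, estimates (4.1) and (4.2) with $s=0$ then give (1.3) and (1.1), and (4.3) gives (1.2). If $g$ is smooth, then $\varrho=|y|-1$ on $B_6$ and regularity is clear. We now treat Lipschitz $g$.

*Proof of (D1).* Let $\frac14\le|y|\le4$, let $\varepsilon$ be small, and put $t=\varepsilon^{2/3}$. Choose $y'$ on a shortest path from $0$ to $y$ with $d_r(y',y)=t$. On $B(y,Ct)$ the metric differs from the constant metric $g_r(y)$ by $O(t)$. So for $|z-y|\le2\varepsilon$,
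$$\begin{aligned}\varrho(z)-\varrho(y)&\le d_r(y',z)-d_r(y',y)\\&=|z-y'|_{g_r(y)}-|y-y'|_{g_r(y)}+O(t^2)\\&\le p_y\cdot(z-y)+C(\varepsilon^2/t+t^2),\end{aligned}$$
where $p_y$ is the Euclidean gradient of $|\cdot-y'|_{g_r(y)}$ at $y$. The last error term is $O(\varepsilon^{4/3})$.

On a ball of radius $\varepsilon$, take the infimum of the affine functions $z\mapsto\varrho(y)+p_y\cdot(z-y)$ over all $y$ in the ball. This infimum is concave and within $C\varepsilon^{4/3}$ of $\varrho$. So (D1) holds with $\omega(\varepsilon)=C\varepsilon^{1/3}$.

*Proof of (D2).* Let $\frac12\le|y|\le2$ and $|e|=1$, and put $J(\varepsilon)=(\varrho(y+\varepsilon e)-\varrho(y))/\varepsilon$. The approximate concavity just proved gives $J(\varepsilon/2)\ge J(\varepsilon)-C\varepsilon^{1/3}$. Sum this over dyadic scales below a small $\varepsilon_1$. At points of differentiability,
$$\partial_e\varrho(y)\ge J(\varepsilon_1)-C\varepsilon_1^{1/3}\ge e\cdot\frac y{|y|}-\frac{Cr}{\varepsilon_1}-C\varepsilon_1^{1/3}.$$
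Choose $\varepsilon_1$ small, and then $r_0$ and $\delta$ small. If $|\varrho(y_0)|<\delta$ and $e=y_0/|y_0|$, then $\partial_e\varrho\ge\frac12$ a.e. in $B(y_0,\delta)$. ∎

### Proof of Theorem 2

Rescale so that $r=1$, and put $N'=N_0N$ with $N_0$ large. On $B_5\setminus\Omega$ we have $\varrho\approx\operatorname{dist}(\cdot,\Omega)$. So (a) follows from (4.2) and (4.3) with $N'$ in place of $N$.

For (b), take $\varrho=|x|-1$ and $\varepsilon=2/N'$, and put $\Sigma=\{1-\varepsilon<|y|<1\}$. Let $1\le p<\infty$. Apply (4.1) with $N'$, $s=-\varepsilon$, $q=1$ and $m=d+1$, and then apply Hölder's inequality. For $1-1/N'\le|x|\le1+1/N$ this gives
$$|u(x)|^p\le C^p\varepsilon^{-d}\int_\Sigma(1+|x-y|/\varepsilon)^{-d-1}|u(y)|^p\,dy.$$
By (F1), the same bound holds for $|\varepsilon Du(x)|^p$ when $|x|=1$. Integrating over the two spheres,
$$\int_{\partial B_{1+1/N}}|u|^p+\int_{\partial B_1}|\varepsilon Du|^p\le C^p\varepsilon^{-1}\int_\Sigma|u|^p.\tag{4.4}$$

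Put $v=\varepsilon^2-(|x|-1+\varepsilon)_+^2$. This function is nonnegative in $B_1$ and vanishes on $\partial B_1$. The field $ADv$ is Lipschitz and $|ADv|\le C\varepsilon$ in $\overline{B_1}$. For small $\varepsilon$ we have $-\operatorname{div}(ADv)\ge c\mathbf 1_\Sigma$ a.e. in $B_1$. Since $|u|^p$ is a weak subsolution,
$$c\int_\Sigma|u|^p\le\int_{B_1}AD|u|^p\cdot Dv+C\varepsilon\int_{\partial B_1}|u|^p\le C\varepsilon\int_{\partial B_1}|u|^p.$$
With (4.4), this proves (b) with a constant independent of $p$. Letting $p\to\infty$ gives the remaining case. ∎

## 5. Sums of eigenfunctions: proof of Theorem 3

We use the dilated normal coordinates of Section 2. Points of $\mathbb R^{d+1}$ are written $Y=(y,s)$, and $N=N_0\sqrt\Lambda$ with $N_0$ large. The lift (2.1) satisfies $U(\cdot,0)=Q$ and $\partial_sU(\cdot,0)=0$. Let
$$K=\{(y,0):|y|\le1\}.$$

### A gauge for the disc

Fix a smooth $1$-Lipschitz function $\varrho$ on $\mathbb R^d$ that equals $|y|-1$ for $|y|\ge\frac12$ and takes values in $[-1,-\frac12]$ for $|y|\le\frac12$. With the principal square root, put
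$$\zeta=\varrho(y)+is,\qquad H=\operatorname{Re}\sqrt\zeta,\qquad\phi=\min(H,\tfrac14).$$

**Lemma 7.** *The function $\phi$ is a gauge for $K$, with $k$ constant. Moreover, on $\mathbb R^{d+1}$,*
$$H|\zeta|^{1/2}\le\ell\le2H|\zeta|^{1/2}.\tag{5.1}$$

*Proof.* If $\operatorname{Re}\zeta\ge0$, then $\ell=|\zeta|$ and $|\zeta|/2\le H^2\le|\zeta|$. If $\operatorname{Re}\zeta\le0$, then $\ell=|s|=2H|\operatorname{Im}\sqrt\zeta|$ and $|\zeta|/2\le|\operatorname{Im}\sqrt\zeta|^2\le|\zeta|$. This proves (5.1).

On $\{H<\frac14\}$ we have $|\zeta|=2H^2-\operatorname{Re}\zeta\le\frac98$. Hence $\ell<1$ there, and this set lies in $B_2$.

On $\{0<H<\frac14\}$ we have
$$|D^j\phi|\le C|\zeta|^{1/2-j}\quad(j=1,2,3),\qquad|D\phi|\ge c|\zeta|^{-1/2}.$$
For $|y|\le\frac12$, the lower bound comes from $|\partial_sH|=|\operatorname{Im}\sqrt\zeta|/(2|\zeta|)$. These bounds, together with (5.1), $\ell\le|\zeta|$ and $H\le|\zeta|^{1/2}$, give (H1).

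Since $V=0$, we need (H2) only for $\theta=1$. Where $|y|\le\frac12$ we have $|\zeta|\ge\frac12$, so $D^2\phi$ is bounded and (H2) is immediate.

Where $|y|\ge\frac12$, the Gauss lemma gives
$$\|\nabla\varrho\|^2=\|\nabla s\|^2=\gamma,\qquad\langle\nabla\varrho,\nabla s\rangle=0.$$
Let $J$ be the differential of $\zeta:\mathbb R^{d+1}\to\mathbb R^2$. It is $\sqrt\gamma$ times an isometry on the span of $\nabla\varrho$ and $\nabla s$, and it vanishes on the orthogonal complement. Regard $H$ as a function on the plane. Then
$$D^2\phi=D^2H(J\cdot,J\cdot)+(\partial_1H)D^2\varrho,$$
and the last term is bounded by $C|\zeta|^{-1/2}\le C\|\nabla\phi\|^2$.

Put $e=DH/|DH|$. For $\nu$ and $\xi$ as in (H2), we have $J\nu=-\sqrt\gamma\,e$ and $J\xi=t\sqrt\gamma\,e^\perp$ with $|t|\le1$. Since $H$ is harmonic in the slit plane,
$$D^2H(J\nu,J\nu)+D^2H(J\xi,J\xi)=\gamma(1-t^2)\,D^2H(e,e).$$
Finally, $|DH|^2=1/(4|\zeta|)$ and $H$ is homogeneous of degree $\frac12$. Hence
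$$D^2H(DH,DH)=\tfrac12DH\cdot D|DH|^2=-\frac{H}{16|\zeta|^3}\le0.$$
This proves (H2). ∎

### A local estimate from Cauchy data

**Lemma 8.** *For $q,\varepsilon>0$ there is $C=C(d,C_0,q,\varepsilon)$ with the following property. Suppose $\operatorname{div}(ADv)=0$ in $B_2\subset\mathbb R^{d+1}$, with $A$ as in Section 2, and $\partial_sv=0$ on $\{s=0\}$. Let $B'$ be a ball of radius $\frac12$ contained in the unit ball of $\mathbb R^d$. Then*
$$\sup_{B_1}|v|\le\varepsilon\sup_{B_2}|v|+C\|v(\cdot,0)\|_{L^q(B')}.$$

*Proof.* Otherwise there are $A_j$, $v_j$ and $B'_j$ with
$$\sup_{B_2}|v_j|=1,\qquad\sup_{B_1}|v_j|\ge\varepsilon,\qquad\|v_j(\cdot,0)\|_{L^q(B_j')}\to0.$$
By (F1) and the Arzelà–Ascoli theorem, we may pass to a subsequence along which $A_j\to A$ uniformly, $v_j\to v$ in $C^1_{\rm loc}(B_2)$, and $B'_j\to B'$. The matrix $A$ is Lipschitz. The limit $v$ is a nonzero solution, and both $v$ and $Dv$ vanish on $B'\times\{0\}$.

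Then $v\mathbf 1_{\{s>0\}}$ is a weak solution near the centre of $B'\times\{0\}$. It vanishes for $s<0$, so by (F2) it vanishes near that point. Applying (F2) again gives $v\equiv0$, a contradiction. ∎

### The pointwise bound

We use the usual length scale of polynomial approximation on an interval:
$$\sigma=N^{-1}\big(|\zeta|+N^{-2}\big)^{1/2}.$$
This function is $1$-Lipschitz, $\sigma\ge N^{-2}$, and
$$|\sigma(Y)^2-\sigma(Y')^2|\le N^{-2}|Y-Y'|.\tag{5.2}$$
If $|Y-Y'|\le R\sigma(Y)$, the right side of (5.2) is at most $R\sigma(Y)\sigma(Y')$. So $\sigma(Y)$ and $\sigma(Y')$ differ by a factor of at most $R+1$.

From (5.1) we get
$$\ell\le2NH\sigma,\qquad NH\le1+2\ell/\sigma.\tag{5.3}$$
For the second inequality, treat the cases $|\zeta|\le N^{-2}$ and $|\zeta|\ge N^{-2}$ separately.

Fix $z\in\mathbb R^d$ with $|z|\le2$. Put
$$w(Y)=\Big(1+\frac{|Y-(z,0)|}{\ell(Y)+\sigma(Y)}\Big)^{-(d+1)/q},\qquad\mathfrak m(z)=\max_{\{\phi\le2/N\}}w|U|.$$
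Thus $\mathfrak m$ is a maximal function of Peetre type. The weight $w$ is a power of a quotient of two $3$-Lipschitz functions that are at least $\ell$. It is therefore admissible, with exponent depending only on $d$ and $q$. Theorem 4 gives
$$w|U|\le e^{CN\phi}\,\mathfrak m(z)\quad\text{in }B_5.\tag{5.4}$$

Suppose $\phi(Y)\le2/N$. By (5.3), $\ell(Y)\le4\sigma(Y)$. The ball $B(Y,14\sigma(Y))$ lies in $B_5$, and on it (5.2) and (5.3) give
$$\sigma\approx\ell+\sigma\approx\sigma(Y),\qquad w\approx w(Y),\qquad N\phi\le C.$$
So (5.4) yields
$$w(Y)\sup_{B(Y,14\sigma(Y))}|U|\le C\mathfrak m(z).\tag{5.5}$$

Let $Y^*=(y^*,0)$ be the point of $K$ nearest to $Y$, and put $\rho=5\sigma(Y)\le1$. Then $Y\in B(Y^*,\rho)$ and $B(Y^*,2\rho)\subset B(Y,14\sigma(Y))$. The $d$-dimensional ball with centre $(1-\rho/2)y^*$ and radius $\rho/2$ lies in both $B(y^*,\rho)$ and the unit ball.

Apply Lemma 8 to these balls, rescaled by $\rho$, and use (5.5). We obtain
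$$w(Y)|U(Y)|\le C\varepsilon\,\mathfrak m(z)+C_\varepsilon\Big(\int_{|y|<1}w(y,0)^q\,\sigma(y)^{-d}\,|Q(y)|^q\,dy\Big)^{1/q},$$
where $\sigma(y)=\sigma(y,0)$ and $C$ does not depend on $\varepsilon$. Take the maximum over $Y$, and choose $\varepsilon$ with $C\varepsilon=\frac12$. Since $\mathfrak m(z)$ is finite,
$$\mathfrak m(z)^q\le C\int_{|y|<1}\mathcal K(z,y)|Q(y)|^q\,dy,\qquad\mathcal K(z,y)=\frac{\sigma(y)}{(\sigma(y)+|z-y|)^{d+1}}.\tag{5.6}$$

### Conclusion

By scaling, $\int_{\mathbb R^d}\mathcal K(z,y)\,dz\le C$. By (5.2), $\sigma(y)^2\le\sigma(z)(\sigma(z)+|z-y|)$. Also $\sigma(z)+|z-y|\le2(\sigma(y)+|z-y|)$. Hence
$$\mathcal K(z,y)\le C\sigma(z)^{1/2}(\sigma(z)+|z-y|)^{-d-1/2},$$
and so $\int_{\mathbb R^d}\mathcal K(z,y)\,dy\le C$ as well. Schur's test in $L^{p/q}$, applied to (5.6), gives
$$\|\mathfrak m\|_{L^p(|z|<2)}\le C\|Q\|_{L^p(|y|<1)}\qquad(q\le p\le\infty).\tag{5.7}$$

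We have $w(z,0)=1$, and $\phi(z,0)\le\sqrt t$ for $|z|\le1+t$. So (5.4) gives
$$|Q(z)|\le e^{CN\sqrt t}\,\mathfrak m(z)\qquad(|z|\le1+t).$$
With (5.7), this proves (1.4).

For $|z|\le1$, apply (5.5) at $Y=(z,0)$, followed by (F1). This gives
$$\sigma(z)|DQ(z)|\le C\mathfrak m(z).$$
Since $\sigma(z)\ge c\big(N^{-1}\sqrt{1-|z|}+N^{-2}\big)$, estimate (1.5) follows from (5.7) after undoing the dilation. ∎

## References

[DM] S. Decio and E. Malinnikova, *On a Bernstein inequality for eigenfunctions*, arXiv:2208.10541.

[Do] R.-T. Dong, *A Bernstein type of inequality for eigenfunctions*, J. Differential Geom. 42 (1995).

[DF] H. Donnelly and C. Fefferman, *Growth and geometry of eigenfunctions of the Laplacian*, in Analysis and Partial Differential Equations, Dekker, 1990.

[GL] N. Garofalo and F.-H. Lin, *Monotonicity properties of variational integrals, $A_p$ weights and unique continuation*, Indiana Univ. Math. J. 35 (1986).

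[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[JL] D. Jerison and G. Lebeau, *Nodal sets of sums of eigenfunctions*, in Harmonic Analysis and Partial Differential Equations, University of Chicago Press, 1999.

[LB] K. Le Balc'h, *Almost sharp local Bernstein estimates for Laplace eigenfunctions on compact Riemannian manifolds*, arXiv:2406.16036.

[Li] G. Lieberman, *Regularized distance and its applications*, Pacific J. Math. 117 (1985).

[LM] A. Logunov and E. Malinnikova, *Lecture notes on quantitative unique continuation for solutions of second order elliptic equations*, arXiv:1903.10619.
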